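\documentclass{elsart}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Wronskian method without saturation: convergent upper and lower bounds to Schr\"odinger eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wronskian method and the Schr\"odinger eigenvalue march become exact only when the integration is carried indefinitely far into the forbidden region. We construct a sequence of Wronskian conditions whose roots converge to the eigenvalues at any fixed cutoff beyond the turning points, and are alternately upper and lower bounds. The $n$th condition uses $n+1$ derivatives of the potential at the cutoff and no asymptotic analysis. We derive an explicit error bound that decreases as $\exp(-4\sqrt{n\xi})$, up to algebraic factors, where $\xi$ is the barrier action at the cutoff. The results hold under a complete monotonicity condition, which we show makes the WKB series a series of Stieltjes. Over this class of potentials no boundary condition built from the same data has a better exponent. The class includes the quartic oscillators and double wells and the P\"oschl--Teller, Morse, Coulomb and $s$--wave Lennard--Jones problems.
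\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Some years ago Fern\'andez \cite{F11} compared two ways of obtaining bound states by outward integration of the Schr\"odinger equation. In the canonical function method or eigenvalue march (SEM--CFM) \cite{K82,TL11} one integrates until the ratio of two solutions ``saturates''. In the Wronskian method (WM) one forms the Wronskians of those solutions with the asymptotic form of the convergent one. He explained saturation in terms of the Wronskians and showed on an example that the WM saturates earlier. He gave no error estimate, and noted that the asymptotic form may be laborious to obtain, as for the Lennard--Jones potential.

More is known about the effect of the cutoff. The SEM--CFM amounts to a Dirichlet truncation, whose rate of convergence has been analysed in great generality by Fucci et al \cite{FPS26}. Liu \cite{L26} obtained guaranteed enclosures by combining Dirichlet and Neumann truncations. Their width can only be reduced by enlarging the domain. Klein et al \cite{KABE11} proposed a hierarchy of absorbing boundary conditions for the stationary equation, and Ehrhardt and Zheng \cite{EZ24} used rational approximations to the Weyl function in the time--dependent one.

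One may also improve the asymptotic solution by means of the WKB series \cite{O74}. This series generally diverges, so that even optimal truncation leaves an exponentially small error (see \cite{AKKM24} for the oscillatory case). Dunster et al \cite{DLS93} and Nemes \cite{N21} converted it into convergent factorial series. The error bound in \cite{N21} decreases as a power of the number of terms and does not give the sign of the error. The idea of summing an asymptotic wavefunction by Pad\'e approximants goes back at least to McGuire et al \cite{MGN74}, and Costin and Dunne \cite{CD20} determined the accuracy of Pad\'e and Borel summations for a model series. As far as we know, none of these approaches has been shown to give convergent two--sided bounds at a fixed cutoff for a general class of potentials.

The purpose of this paper is to obtain such bounds, with the best possible exponent. In Sec.~\ref{sec:WM} we reduce the WM to the calculation of a logarithmic derivative and state our hypothesis. In Sec.~\ref{sec:Stieltjes} we prove that the WKB series for that quantity is a series of Stieltjes. In Sec.~\ref{sec:bounds} we derive the bounds and show that their exponent is optimal, and in Sec.~\ref{sec:eigen} we transfer them to the eigenvalues. In Sec.~\ref{sec:examples} we verify the hypothesis for several standard models, and in Sec.~\ref{sec:conclusions} we discuss the scope of the results.

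\section{The Wronskian method at a finite cutoff}
\label{sec:WM}

We write the dimensionless Schr\"odinger equation as
\begin{equation}
\varphi''(x)=Q(x)\varphi(x),\qquad Q(x)=2[v(x)-\epsilon]
\label{eq:Schro}
\end{equation}
where $v$ is continuous on a finite or infinite interval $(x_-,x_+)$. Let $C$ and $S$ be the solutions with $C(x_0)=S'(x_0)=1$ and $C'(x_0)=S(x_0)=0$. Let $L_c$ and $R_c$ be the exact convergent (recessive, or principal) solutions at $x_-$ and $x_+$. A bound state occurs when they are proportional.

We choose cutoffs $x_L<x_0<x_R$ and define
\begin{equation}
\beta_L=\frac{L_c'(x_L)}{L_c(x_L)},\qquad \beta_R=-\frac{R_c'(x_R)}{R_c(x_R)}
\end{equation}
With $W(y_1,y_2)=y_1y_2'-y_2y_1'$, the quantization condition of \cite{F11} is
\[
W(L_c,C)W(R_c,S)-W(R_c,C)W(L_c,S)=0
\]
On evaluating the Wronskians at the cutoffs it becomes
\begin{equation}
(C'-\beta_LC)_{x_L}(S'+\beta_RS)_{x_R}-(S'-\beta_LS)_{x_L}(C'+\beta_RC)_{x_R}=0
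\label{eq:quant}
\end{equation}
This equation is exact for any cutoffs, and the methods differ only in what they substitute for $\beta_{L,R}$. The SEM--CFM takes $\infty$, and the WM takes the value given by the leading asymptotic form. Since $x\to-x$ exchanges the two ends, we discuss the right one and write $\beta=\beta_R$.

If $l_+=\lim_{x\to x_+}C/S$ is the saturation value, then $C-l_+S$ is proportional to $R_c$. Hence an approximation $b$ to $\beta$ gives, at $x_R$,
\begin{equation}
\frac{C'+bC}{S'+bS}-l_+=\frac{b-\beta}{b+S'/S}\left(\frac{C}{S}-l_+\right)
\label{eq:gain}
\end{equation}
Saturation makes the last factor small. We will instead make $b-\beta$ tend to zero without moving $x_R$.

We need some standard facts of Sturm theory \cite[Ch.~XI]{H64}. Suppose that $y''=qy$ has a positive solution on an open interval $(c,d)$. Then so does any equation with a larger $q$. The solution $y_c$ recessive at $d$ has no zeros in $(c,d)$, and
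\begin{equation}
-\frac{y_c'(x)}{y_c(x)}=\inf_w\int_x^d\left(w'^2+qw^2\right)
\label{eq:inf}
\end{equation}
where $w(x)=1$ and $w$ vanishes near $d$. Indeed, the minimum over functions that vanish beyond a point $T$ is attained by the solution with a zero at $T$, and that solution tends to the recessive one as $T\to d$.

A smooth function $f$ is completely monotone (CM) if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. Sums and products of CM functions are CM. Our hypothesis on the tail of the potential is the following.

\medskip\noindent
\textbf{(H)} \emph{On an interval $(x_1,x_+)$ that contains $x_R$, the function $Q$ is smooth and positive, and the action
\begin{equation}
\xi(x)=\int_{x_1}^x\sqrt{Q}
\end{equation}
maps this interval onto $(0,\infty)$. The function
\begin{equation}
U=Q^{-3/4}\left(Q^{-1/4}\right)''
\label{eq:U}
\end{equation}
is not identically zero and is CM as a function of $\xi$.}
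\medskip

Usually $x_1$ is the outermost turning point, and (H) remains true if $x_1$ is moved towards $x_R$. We show in Sec.~\ref{sec:examples} that on a half--line it is sufficient that $Q'/Q$ be a nonzero CM function of $x$.

\section{The WKB series as a series of Stieltjes}
\label{sec:Stieltjes}

We replace $Q$ by $s^2Q$ in Eq.~(\ref{eq:Schro}), where $s>0$ plays the role of $1/\hbar$, and denote $\partial/\partial\xi$ by a dot. The Liouville transformation $\varphi=Q^{-1/4}u$ gives \cite{O74}
\begin{equation}
\ddot u=(s^2-U)u
\label{eq:Liouville}
\end{equation}
For $s=0$ this equation has the positive solution $Q^{1/4}$. Being positive and concave on $(0,\infty)$, this solution is nondecreasing, and therefore $Q'\ge0$.

For the recessive solution we define $a(s,\xi)=s+\dot u/u$, so that
\begin{equation}
\beta=\sqrt{Q}\,[1-a(1,\xi)]+\frac{Q'}{4Q},\qquad \dot a=2sa-a^2-U
\label{eq:beta}
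\end{equation}
The WKB series is the formal solution $a\sim\sum_{n\ge0}(-1)^n\mu_ns^{-n-1}$ of this Riccati equation:
\begin{equation}
\mu_0=\frac U2,\qquad 2\mu_{n+1}=-\dot\mu_n+\sum_{i=0}^{n-1}\mu_i\mu_{n-1-i}
\label{eq:mu}
\end{equation}
The coefficient $\mu_n$ depends only on $Q,Q',\ldots,Q^{(n+2)}$ at the point considered. By induction it is CM in $\xi$.

Our first result is that \emph{under (H), for every $\xi>0$ there is a positive measure $\sigma$ on $[0,\infty)$, with unbounded support, such that}
\begin{equation}
a(s,\xi)=\int\frac{d\sigma(t)}{s+t}\quad(s>0),\qquad \mu_n(\xi)=\int t^n\,d\sigma(t)
\label{eq:Stieltjes}
\end{equation}
\emph{Moreover, whatever the potential,}
\begin{equation}
\int e^{2\alpha t}\,d\sigma(t)\le\frac{\xi}{2(\xi-\alpha)^3},\qquad 0\le\alpha<\xi
\label{eq:expmom}
\end{equation}
A representation similar to (\ref{eq:Stieltjes}), with a compactly supported measure, is known for reflectionless potentials \cite{M91}. The expansion in exponentials used below, and the relation between its singularities at negative $s$ and the solution at positive $s$, come from Martin's work on potential scattering \cite{M59}.

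\subsection{Finite sums of exponentials}

We first prove (\ref{eq:Stieltjes}) when
\[
U=\sum_{i=1}^Mg_ie^{-2\kappa_i\xi},\qquad g_i\ge0,\quad \kappa_i=ih,\quad h>0
\]
assuming that $U\not\equiv0$ and that $\ddot u+Uu=0$ has a positive solution on $(0,\infty)$. The recessive solution is $u=e^{-s\xi}m(s,\xi)$, where $m=\sum_{n\ge0}f_n(s)e^{-2\kappa_n\xi}$ and
\begin{equation}
f_0=1,\qquad 4\kappa_n(\kappa_n+s)f_n=-\sum_{i=1}^Mg_if_{n-i}
\label{eq:f}
\end{equation}
with $f_n=0$ for $n<0$. For $n\ge1$ the function $f_n$ is rational, vanishes at infinity, and has at most simple poles at $-\kappa_1,\ldots,-\kappa_n$.

Set $s=-\kappa_l$. For $0<n<l$ the factor $\kappa_n+s$ is negative, so that (\ref{eq:f}) gives $f_n(-\kappa_l)\ge0$ by induction. The residue of $f_l$ at $-\kappa_l$ is therefore $-c_l$, where
\begin{equation}
c_l=\frac1{4\kappa_l}\sum_{i=1}^Mg_if_{l-i}(-\kappa_l)\ge0
\end{equation}
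Since $\kappa_{l+n}(\kappa_{l+n}-\kappa_l)=\kappa_n(\kappa_n+\kappa_l)$, the residues of $f_{l+n}$ at $-\kappa_l$ obey the same recurrence relation as $f_n(\kappa_l)$. Consequently
\begin{equation}
f_n(s)=-\sum_{l=1}^n\frac{c_lf_{n-l}(\kappa_l)}{s+\kappa_l},\qquad n\ge1
\label{eq:pf}
\end{equation}

Whenever $|\kappa_n+s|\ge h$, Eq.~(\ref{eq:f}) gives
\[
|f_n|\le\frac{\sum_ig_i}{4h^2n}\max_{1\le i\le M}|f_{n-i}|
\]
Hence $f_n(s)$ decreases faster than any geometric sequence, uniformly for $s\ge0$ and for $s=-\kappa_l$ with $l>n$. The same is then true of $c_l$. We may thus insert (\ref{eq:pf}) into the series for $m$, rearrange it, and differentiate term by term. We obtain
\begin{equation}
m(s,\xi)=1-\sum_{l\ge1}\frac{\rho_l(\xi)}{s+\kappa_l},\qquad \rho_l=c_le^{-2\kappa_l\xi}m(\kappa_l,\xi)
\label{eq:m}
\end{equation}
where $\rho_l$ and its $\xi$--derivatives decrease faster than any power of $l$.

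For $s\ge0$ the recessive solution has no zeros, so that $m(s,\xi)>0$. Therefore $\rho_l>0$ if $c_l>0$, and $\rho_l\equiv0$ otherwise. It follows from (\ref{eq:m}) that $\operatorname{Im}m$ has the sign of $\operatorname{Im}s$, and that $\partial_sm>0$ on the real axis away from the poles. Thus the zeros of $m(\cdot,\xi)$ are real, simple and negative. They are the only possible poles of $a=\dot m/m$, because the poles of $\dot m$ are cancelled by those of $m$.

The Wronskian of $e^{-s\xi}m(s,\xi)$ and $e^{s\xi}m(-s,\xi)$ is constant. Evaluating it as $\xi\to\infty$ we have
\begin{equation}
2s\,m(s)m(-s)+m(s)\dot m(-s)-\dot m(s)m(-s)=2s
\end{equation}
At a zero $s=-t$ this gives $\dot m(-t)=2t/m(t)$. The residue of $a$ at that point is
\begin{equation}
\frac{2t}{m(t)\,(\partial_sm)(-t)}>0
\label{eq:res}
\end{equation}
On the circles $|s|=(K+\frac12)h$, $K=1,2,\ldots$, we have $|s|/|s+\kappa_l|\le1+2l$. Hence $m=1+O(1/|s|)$ and $a=O(1/|s|)$ on them. By Cauchy's theorem $a$ is the sum of its pole terms, which is the first equation in (\ref{eq:Stieltjes}) with the point masses (\ref{eq:res}).

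Eq.~(\ref{eq:m}) also shows that $a$ has an asymptotic expansion to all orders as $s\to+\infty$, which can be differentiated with respect to $\xi$. Its coefficients must therefore satisfy (\ref{eq:mu}). If the moments of $\sigma$ of order less than $n$ are $\mu_0,\ldots,\mu_{n-1}$, then
\[
(-1)^ns^{n+1}\Big[a-\sum_{i<n}(-1)^i\mu_is^{-i-1}\Big]=\int\frac{s\,t^n}{s+t}\,d\sigma
\]
and monotone convergence as $s\to\infty$ shows that the next moment is $\mu_n$.

\subsection{The general case}

We begin by showing that (H) implies
\begin{equation}
U(\xi)\le\xi^{-2}
\label{eq:Hardy}
\end{equation}
By Bernstein's theorem \cite{W41}, $U(\xi)=\int_{[0,\infty)}e^{-2\tau\xi}d\nu(\tau)$ with $\nu\ge0$. In particular $U$ is positive and $\ln U$ is convex. The tangent to $\ln U$ at $\xi$ gives $U(y)\ge ge^{-2\tau y}$ for all $y>0$, with equality at $y=\xi$, for some $g>0$ and $\tau\ge0$. The equation $d^2u/dy^2+ge^{-2\tau y}u=0$ then has a positive solution on $(0,\infty)$. It follows that $\tau>0$ and that its recessive solution $J_0(\sqrt g\,e^{-\tau y}/\tau)$ has no zeros for $y>0$. The first zero of the Bessel function $J_0$ is $2.40\ldots<e$. Therefore $U(\xi)\le e^2\tau^2e^{-2\tau\xi}\le\xi^{-2}$. In particular $\nu$ has no mass at $\tau=0$.

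We now define $U_j$ by discarding the part of $\nu$ with $\tau>j$ and rounding the remaining values of $\tau$ up to multiples of $h=2^{-j}$. The functions $U_j$ increase to $U$, and all their derivatives converge by dominated convergence. Since $U_j\le U$, the preceding subsection applies for large $j$ and gives measures $\sigma_j$.

By (\ref{eq:mu}), each moment of $\sigma_j$ converges to the corresponding $\mu_n$. The boundedness of all the moments implies that a subsequence of the $\sigma_j$ converges weakly to a positive measure $\sigma$ with moments $\mu_n$. On the other hand, Eq.~(\ref{eq:inf}) gives
\[
s-\int\frac{d\sigma_j}{s+t}=\inf_w\int_\xi^\infty\left[\dot w^2+(s^2-U_j)w^2\right]
\]
The right--hand side decreases with $j$, and on exchanging the infima over $j$ and $w$ we see that its limit is $s-a(s,\xi)$. This proves (\ref{eq:Stieltjes}).

To see that the support is unbounded, note that by (\ref{eq:mu}) the functions $\mu_{2k}-2^{-k}\mu_0^{k+1}$ and $\mu_{n+1}+\dot\mu_n/2$ are CM. Hence $\mu_{2k+i}\ge2^{-k}(-\frac12\partial_\xi)^i\mu_0^{k+1}$. Choose $\tau>0$ with $\nu([\tau,\infty))>0$. The measure that represents $\mu_0^{k+1}$ has mass in $[(k+1)\tau,\infty)$, so that $\liminf_n\mu_n^{1/n}\ge(k+1)\tau$ for every $k$.

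It remains to prove (\ref{eq:expmom}). Let
\[
G_K(\alpha,\xi)=\sum_{n=0}^K\mu_n(\xi)\frac{(2\alpha)^n}{n!}
\]
H\"older's inequality for the moments gives $\mu_i\mu_{n-1-i}\le\mu_0\mu_{n-1}$, so that $2\mu_{n+1}\le-\dot\mu_n+n\mu_0\mu_{n-1}$. Since $\mu_n$ and $-\dot\mu_n$ are nonnegative, it follows that
\begin{equation}
(\partial_\alpha+\partial_\xi)G_K\le\alpha\,U\,G_K
\end{equation}
Along the line $\xi=\eta+\alpha$, with $\eta>0$ fixed, Eq.~(\ref{eq:Hardy}) gives $\alpha U\le1/(\eta+\alpha)$. Integrating from $\alpha=0$ we find
\[
G_K(\alpha,\xi)\le\mu_0(\eta)\,\frac{\xi}{\eta}\le\frac{\xi}{2\eta^3}
\]
and $K\to\infty$ yields (\ref{eq:expmom}).

\section{Bounds to the logarithmic derivative}
\label{sec:bounds}

From now on $a=a(1,\xi)$. For $N\ge1$ and $d=0,1$ we form the vectors and matrices
\[
\mathbf p_d=(\mu_{i+d})_{i=0}^{N-1},\qquad \mathbf H_d=(\mu_{i+j+d}+\mu_{i+j+d+1})_{i,j=0}^{N-1}
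\]
The matrices are positive definite because $\sigma$ has infinite support. We define $a_0=0$, $a_1=\mu_0$,
\begin{equation}
a_{2N}=\mathbf p_0^T\mathbf H_0^{-1}\mathbf p_0,\qquad a_{2N+1}=\mu_0-\mathbf p_1^T\mathbf H_1^{-1}\mathbf p_1
\label{eq:an}
\end{equation}
and
\begin{equation}
\beta_n=\sqrt Q\,(1-a_n)+\frac{Q'}{4Q}
\label{eq:betan}
\end{equation}
The $a_n$ are Pad\'e approximants to the WKB series at $s=1$. For example, $a_2=\mu_0^2/(\mu_0+\mu_1)$ and $a_3=\mu_0-\mu_1^2/(\mu_1+\mu_2)$. The number $\beta_n$ depends only on $Q,\ldots,Q^{(n+1)}$ at $x_R$, and its calculation involves no integration.

Our second result is that \emph{under (H), for every $\xi>0$ and $N\ge0$,}
\begin{equation}
\beta_1\le\beta_3\le\cdots\le\beta\le\cdots\le\beta_2\le\beta_0
\label{eq:nest}
\end{equation}
\emph{and}
\begin{equation}
\frac{\beta_{2N}-\beta_{2N+1}}{\sqrt Q}\le B_N(\xi)=\frac{(2N+3)^3}{2\xi^2\,[\mathcal L_N(-2\xi)]^2}
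\label{eq:width}
\end{equation}
Here $\mathcal L_N(-z)=\sum_{k=0}^N\binom Nk z^k/k!$ is the Laguerre polynomial. Note that $B_N$ decreases with $\xi$ and tends to zero as $N\to\infty$ for every $\xi>0$.

Once (\ref{eq:Stieltjes}) is known, (\ref{eq:nest}) follows from a classical argument \cite{BG96}. Any polynomial of degree at most $N$ with $P(-1)=1$ can be written as $P=1-(1+t)T(t)$. On minimizing over the coefficients of $T$, and using $\int t\,d\sigma/(1+t)=\mu_0-a$, we obtain
\begin{equation}
a-a_{2N}=\min_P\int\frac{P^2\,d\sigma}{1+t},\qquad a_{2N+1}-a=\min_P\int\frac{tP^2\,d\sigma}{1+t}
\label{eq:min}
\end{equation}
Both minima are nonnegative and nonincreasing in $N$, which is (\ref{eq:nest}).

To prove (\ref{eq:width}) we insert $P(t)=\mathcal L_N(2\alpha t)/\mathcal L_N(-2\alpha)$ into both integrals and add them. We use the inequality \cite[Eq.~18.14.8]{DLMF}
\begin{equation}
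|\mathcal L_n^{(\gamma)}(z)|\le\binom{n+\gamma}{n}e^{z/2},\qquad z\ge0,\ \gamma\ge0
\label{eq:Lag}
\end{equation}
with $\gamma=0$. Together with (\ref{eq:expmom}) it gives
\[
a_{2N+1}-a_{2N}\le\int P^2d\sigma\le\frac{\xi}{2(\xi-\alpha)^3[\mathcal L_N(-2\alpha)]^2}
\]
For $N=0$ we take $\alpha=0$. For $N\ge1$ we take $\alpha=2N\xi/(2N+3)$ and note that
\[
[\mathcal L_N(-2\alpha)]^2\ge(\alpha/\xi)^{2N}[\mathcal L_N(-2\xi)]^2\ge e^{-3}[\mathcal L_N(-2\xi)]^2
\]
Since $e^3/54<1/2$, Eq.~(\ref{eq:width}) follows.

\subsection{The rate of convergence}

It is convenient to introduce
\begin{align}
\Phi(n,\xi)&=\min_{y>0}\left[2y+n\ln\left(1+\frac{2\xi}{y}\right)\right]\nonumber\\
&=2\sqrt{\xi(\xi+n)}-2\xi+2n\operatorname{arsinh}\sqrt{\xi/n}
\label{eq:Phi}
\end{align}
where the minimum is attained at $y_n=\sqrt{\xi(\xi+n)}-\xi$. By Stirling's formula, the logarithm of the $k$th term of $\mathcal L_N(-2\xi)$ is
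\[
k+N\ln\frac N{N-k}+k\ln\frac{2\xi(N-k)}{k^2}+O(\ln(N+1))
\]
At $k=y_{2N}$ we have $k^2=2\xi(N-k)$, and the explicit terms add up to $\Phi(2N,\xi)/2$. Rounding $k$ down to an integer changes them by $O(\ln(N+\xi))$. Moreover, $\Phi(2N+1,\xi)-\Phi(2N,\xi)\le\ln(1+2\xi/y_{2N})$ is of the same order. Therefore, uniformly for $n\ge2$ and $\xi\ge1$,
\begin{equation}
|\beta_n-\beta|\le\sqrt Q\,\exp\left[-\Phi(n,\xi)+O(\ln(n+\xi))\right]
\label{eq:rate}
\end{equation}
The same holds for any fixed $\xi>0$, with a constant that depends on $\xi$. From $\ln(1+2\xi/y)\ge2\xi/(y+\xi)$ we also have
\begin{equation}
2\xi+\Phi(n,\xi)\ge4\sqrt{n\xi}
\label{eq:root}
\end{equation}

\subsection{Optimality}

Our third result is that the exponent in (\ref{eq:rate}) cannot be improved. \emph{For every $n\ge1$ and $\xi_R>0$ there are two tails that satisfy (H), have the same action $\xi_R$ and the same $Q,\ldots,Q^{(n+1)}$ at $x_R$, and whose logarithmic derivatives satisfy}
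\begin{equation}
\beta_--\beta_+\ge\sqrt Q\;\frac{e^{-\Phi(n,\xi_R)}}{2(4\xi_R+n+1)^2}
\label{eq:lower}
\end{equation}
Any rule based on these data, linear or not, errs by at least half of this amount for one of the two.

To construct them we take
\begin{align}
U_\pm(\xi)&=\frac18\left[\frac1{\xi^2}\pm\frac{(\xi-\xi_R)^n}{(\xi+\xi_R)^{n+2}}\right]\nonumber\\
&=\frac18\int_0^\infty\tau e^{-\xi\tau}\left[1\pm\frac{e^{-\xi_R\tau}\mathcal L_n^{(1)}(2\xi_R\tau)}{n+1}\right]d\tau
\end{align}
By (\ref{eq:Lag}) both functions are CM and $U_\pm\le1/(4\xi^2)$. Let $z_\pm$ solve $\ddot z+U_\pm z=0$ with the same value and slope as $\sqrt\xi$ at $\xi_R$. Since $\sqrt\xi$ solves the equation with $U=1/(4\xi^2)$, Sturm comparison gives $z_\pm\ge\sqrt\xi$ on $(0,\infty)$. The equations
\[
Q_\pm=z_\pm^4,\qquad x=x_R+\int_{\xi_R}^\xi z_\pm^{-2}
\]
define two tails that satisfy (H) with $U=U_\pm$. They may end at a wall at a finite $x_+$, which (H) allows. The derivatives of $U_+$ and $U_-$ agree at $\xi_R$ through order $n-1$, so that those of $Q_+$ and $Q_-$ agree at $x_R$ through order $n+1$.

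Let $u_\pm$ be the recessive solutions of (\ref{eq:Liouville}) for $s=1$, with $u_\pm(\xi_R)=1$. Since $0\le a\le\mu_0$, they decay exponentially together with their derivatives, and $u_\pm(\xi_R+y)\ge e^{-y}$ for $y\ge0$. On integrating the derivative of their Wronskian we find
\begin{equation}
a_+-a_-=\int_{\xi_R}^\infty(U_+-U_-)u_+u_-\,d\xi\ge\frac14\int_0^\infty\frac{y^ne^{-2y}}{(y+2\xi_R)^{n+2}}\,dy
\end{equation}
We keep only $y=y_n+t$ with $t\ge0$ and use the fact that $y/(y+2\xi_R)$ increases. Jensen's inequality then gives
\[
a_+-a_-\ge\frac{e^{-\Phi}}4\int_0^\infty\frac{e^{-2t}\,dt}{(y_n+2\xi_R+t)^2}\ge\frac{e^{-\Phi}}{8(y_n+2\xi_R+\frac12)^2}
\]
Since $y_n\le n/2$, this proves (\ref{eq:lower}).

\section{Bounds to the eigenvalues}
\label{sec:eigen}

Let $I=[\epsilon_{\min},\epsilon_{\max}]$ contain the energy $\epsilon_j$ of the bound state with $j$ nodes. We assume that (H) holds for all $\epsilon\in I$ on two fixed disjoint tails that contain $x_L$ and $x_R$. We denote by $\xi_L$ and $\xi_R$ the actions at the cutoffs for $\epsilon=\epsilon_{\max}$.

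The $n$th Wronskian condition is Eq.~(\ref{eq:quant}) with $\beta_n$ in place of $\beta$ at both ends. We write $\epsilon_j^{(n)}$ for any of its roots in $I$ whose solution has $j$ nodes in $(x_L,x_R)$. Our main result is that, \emph{for all $N\ge0$,}
\begin{equation}
\epsilon_j^{(2N+1)}\le\epsilon_j\le\epsilon_j^{(2N)}
\label{eq:encl}
\end{equation}
\emph{and that, for $n=2N$ and $n=2N+1$,}
\begin{equation}
\left|\epsilon_j^{(n)}-\epsilon_j\right|\le\Delta_N=\sum_{X=L,R}\frac{2[v(x_X)-\epsilon_{\min}]\,(2N+3)^3}{\xi_X^2\sinh(2\xi_X)\,[\mathcal L_N(-2\xi_X)]^2}
\label{eq:main}
\end{equation}
\emph{The estimate (\ref{eq:main}) holds for all $N$ if $\xi_L,\xi_R\ge1$, and for all sufficiently large $N$ otherwise. In either case the roots exist if $[\epsilon_j-\Delta_N,\epsilon_j+\Delta_N]$ lies in the interior of $I$.}

By Eqs.~(\ref{eq:rate}) and (\ref{eq:root}), each term of $\Delta_N$ is at most $\exp(-4\sqrt{n\xi_X})$ up to algebraic factors.

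For the proof, let $\lambda(b_L,b_R)$ be the eigenvalue with $j$ nodes of the regular problem on $[x_L,x_R]$ with $\varphi'(x_L)=b_L\varphi(x_L)$ and $\varphi'(x_R)=-b_R\varphi(x_R)$. If the eigenfunction is normalized on this interval, the Hellmann--Feynman theorem gives
\begin{equation}
\frac{\partial\lambda}{\partial b_X}=\frac12\varphi(x_X)^2
\label{eq:HF}
\end{equation}
Let $\Lambda(\epsilon)$ and $\Lambda_n(\epsilon)$ be the values of $\lambda$ when the coefficients are $\beta(\epsilon)$ and $\beta_n(\epsilon)$, respectively. The roots $\epsilon_j^{(n)}$ are the fixed points of $\Lambda_n$. The bound state has no zeros in the tails, so that $\Lambda(\epsilon_j)=\epsilon_j$. By (\ref{eq:inf}), $\beta$ is positive and nonincreasing in $\epsilon$. Hence
\begin{equation}
\Lambda(\epsilon)\ge\epsilon_j\ \text{ if }\epsilon\le\epsilon_j,\qquad \Lambda(\epsilon)\le\epsilon_j\ \text{ if }\epsilon\ge\epsilon_j
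\label{eq:mono}
\end{equation}
Eq.~(\ref{eq:nest}) gives $\Lambda_{2N+1}\le\Lambda\le\Lambda_{2N}$. Thus $\Lambda_{2N}$ has no fixed point below $\epsilon_j$ and $\Lambda_{2N+1}$ has none above it, which is (\ref{eq:encl}).

For (\ref{eq:main}) we need $\beta_n\ge0$ on $I$. If $\xi_X\ge1$ this follows from $Q'\ge0$ and $a_n\le\mu_0\le1/2$. Otherwise it holds for large $n$, because by (\ref{eq:width}) $\beta_n$ converges uniformly on $I$ to $\beta\ge\beta(\epsilon_{\max})>0$.

We next bound the right--hand side of (\ref{eq:HF}) when $b_R\ge0$ and $\lambda\le\epsilon_{\max}$. In this paragraph $Q$ and $\xi$ refer to $\epsilon_{\max}$. On $(x_1,x_R]$ the function $w=\cosh[\xi_R-\xi(x)]$ satisfies $w''\le Qw\le2(v-\lambda)w$, because $Q'\ge0$. Take $\varphi(x_R)>0$. The Wronskian $W(w,\varphi)$ is nonpositive at $x_R$ and nondecreasing wherever $\varphi>0$. Going leftwards from $x_R$ it remains nonpositive, so that $\varphi\ge\varphi(x_R)w$. Therefore
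\begin{equation}
1\ge\varphi(x_R)^2\int_{x_1}^{x_R}w^2dx\ge\frac{\varphi(x_R)^2}{\sqrt{Q(x_R)}}\int_0^{\xi_R}\cosh^2y\,dy\ge\frac{\varphi(x_R)^2\sinh2\xi_R}{4\sqrt{Q(x_R)}}
\label{eq:trace}
\end{equation}
and likewise at $x_L$.

Now fix $\epsilon\in I$ and let $\lambda(\theta)$, $0\le\theta\le1$, be the eigenvalue for the coefficients $(1-\theta)\beta(\epsilon)+\theta\beta_n(\epsilon)$. It goes from $\Lambda(\epsilon)$ to $\Lambda_n(\epsilon)$. On $I$ the action is smallest at $\epsilon_{\max}$ and $Q$ is largest at $\epsilon_{\min}$. Hence Eqs.~(\ref{eq:width}), (\ref{eq:HF}) and (\ref{eq:trace}) give $|d\lambda/d\theta|\le\Delta_N$ whenever $\lambda(\theta)\in I$.

Suppose that $|\epsilon-\epsilon_j|>\Delta_N$. According to (\ref{eq:mono}), $\lambda(\theta)$ would have to cross the whole interval between $\epsilon_j$ and $\epsilon$ in order to reach $\epsilon$, and the bound on its derivative forbids this. Thus $\Lambda_n(\epsilon)-\epsilon$ is nonzero and has the sign of $\epsilon_j-\epsilon$. This proves (\ref{eq:main}). It also proves the existence of the roots, because the matrices in (\ref{eq:an}) are nonsingular and $\Lambda_n$ is therefore continuous.

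If the boundary condition at one end is known exactly, as with parity at $x=0$ or regularity at the origin of a radial problem, we keep it. The corresponding term is then absent from $\Delta_N$.

\section{Examples}
\label{sec:examples}

We first derive a simple criterion: \emph{if $Q$ is positive and nonconstant on a half--line $(x_1,\infty)$ and $Q'/Q$ is CM in $x$, then (H) holds.} In fact, $w=Q^{-1/4}$ satisfies $-w'=(Q'/4Q)w$, so that it is CM by Leibniz's rule and induction. Then $U=w^3w''$ is CM in $x$, and the operator $-d/d\xi=-w^2\,d/dx$ preserves this property. Hence $U$ is CM in $\xi$. It does not vanish identically, because a linear CM function is constant. Finally, $\xi$ ranges over $(0,\infty)$ because $Q$ is nondecreasing.

In what follows $\epsilon$ is any energy above the infimum of the potential and below the continuum, and $x_1$ is the outermost turning point.

The first model is the anharmonic oscillator or double well $v=v_2x^2+v_4x^4$, with $v_4>0$ and $v_2$ of either sign. Here $Q=2v_4(x^2-x_1^2)(x^2-\zeta)$ with real $\zeta<x_1^2$, and
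\begin{equation}
\frac{Q'}Q=2\int_0^\infty e^{-xt}\left[\cosh(x_1t)+\cosh(\sqrt\zeta\,t)\right]dt
\end{equation}
The bracket is nonnegative even when $\sqrt\zeta$ is imaginary. Therefore (H) holds for all states. The asymptotic form proposed in \cite{F11} amounts to $b=\sqrt{2v_4}\,x_R^2$. Eqs.~(\ref{eq:beta}) and (\ref{eq:Hardy}) show that it leaves the error $\beta-b=v_2/\sqrt{2v_4}+O(1/x_R)$ in Eq.~(\ref{eq:gain}), which should be compared with (\ref{eq:rate}).

The second model is the P\"oschl--Teller well $v=-v_0/\cosh^2x$, on which the WM and SEM--CFM were compared in \cite{F11}. With $k^2=-2\epsilon$ we have $Q=k^2\sinh(x-x_1)\sinh(x+x_1)/\cosh^2x$, and
\begin{equation}
\frac{Q'}Q=4\sum_{i=1}^\infty\left[\cosh(2ix_1)-(-1)^i\right]e^{-2ix}
\end{equation}
where $i$ is the summation index. All the coefficients are positive, so that (H) holds for every $v_0>0$.

Next consider $v=Ay^2-By$ with $A\ge0$ and $B>0$. The choices $y=e^{-x}$, $y=1/r$ and $y=1/r^6$ give the Morse potential, the Coulomb problem with any angular momentum, and the $s$--wave Lennard--Jones problem. In all three $Q=k^2(1-\gamma_1y)(1-\gamma_2y)$ with $\gamma_1,\gamma_2\ge0$. Beyond the outer turning point
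\begin{equation}
-\ln\frac Q{k^2}=\sum_{n=1}^\infty\frac{\gamma_1^n+\gamma_2^n}{n}\,y^n
\end{equation}
is CM, and so is $Q'/Q$. The argument applies to any CM function $y$, for example to the attractive Yukawa potential.

The repulsive walls are also covered. For the Morse potential the reflection $x\to-x$ gives $Q=2Ae^{2x}(1-e^{-x}/\gamma_1)(1-e^{-x}/\gamma_2)$, which satisfies the criterion. For the Lennard--Jones wall we put $x=1/r$ and
\begin{equation}
\tilde Q(x)=x^{-4}Q(1/x)=2Ax^8\left(1-\frac1{\gamma_1x^6}\right)\left(1-\frac1{\gamma_2x^6}\right)
\end{equation}
which satisfies it as well. This change of variable preserves the action. It also preserves $U$, because $\tilde w(x)=xw(1/x)$ has $\tilde w''(x)=x^{-3}w''(1/x)$. Hence (H) holds as $r\to0$, and Eq.~(\ref{eq:betan}) can be applied directly in the variable $-r$. Thus the case singled out as laborious in \cite{F11} needs no special treatment.

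Finally, the linear potential gives a simple illustration in closed form. For $Q=x$ we have $\xi=\frac23x^{3/2}$ and $U=5/(36\xi^2)$, and the inequalities $a_2\le a\le a_3$ read
\begin{equation}
\frac5{72\,\xi(\xi+1)}\le a\le\frac5{72\,\xi^2}\,\frac{144\xi+77}{144\xi+221}
\end{equation}
In this special case the solution is an Airy function, for which continued fractions are classical. Eq.~(\ref{eq:mu}) gives
\[
\mu_n\ge\frac5{72}\frac{(n+1)!}{2^n\xi^{n+2}}\ge\frac5{36\,\xi}e^{-2\xi}
\]
so that consecutive partial sums of the WKB series never come closer than the last amount. The usual optimal truncation is at $n\simeq2\xi$. With the same coefficients the exponent in (\ref{eq:rate}) is
\[
\Phi(2\xi,\xi)=2\left[\sqrt3-1+\ln(2+\sqrt3)\right]\xi>4\xi
\]
which is more than twice as large, and it increases without bound with $n$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the WM does not need saturation when the tails of the potential satisfy (H). The outward integration may stop at any point beyond the turning point, and the derivatives of the potential there yield upper and lower bounds that converge to the eigenvalue. The error bound (\ref{eq:main}) contains no unspecified constants. It is the product of a factor of order $e^{-2\xi}$, which is what saturation provides, and a factor of order $e^{-\Phi(n,\xi)}$, which can be made arbitrarily small at a fixed cutoff. When $\xi_L,\xi_R\ge1$ we have $0\le\beta_n<\infty$, so that every enclosure (\ref{eq:encl}) lies inside the Dirichlet--Neumann one for the same interval.

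The optimality of $\Phi$ refers to the worst case under (H). For a particular potential with further analytic structure, Borel methods of the kind studied in \cite{CD20} may converge faster, although they do not by themselves give the sign of the error. Eq.~(\ref{eq:lower}) shows that they cannot improve the exponent over the whole class.

Hypothesis (H) is a real restriction. It forces $Q$ to be monotone, and therefore excludes, for example, the outer tail of a Lennard--Jones potential with a centrifugal barrier. Besides, our bounds account only for the error due to the cutoff. We have carried out no numerical calculations, and a practical implementation must also control the integration error in $C$ and $S$ and the rounding errors in (\ref{eq:an}).

\end{document}
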